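\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\dI}{d_{\mathcal I}}
\newcommand{\dhat}{\hat d_{\mathcal I}}
\newcommand{\dW}{d_{\mathcal W}}
\newcommand{\dM}{d_{\mathcal M}}
\newcommand{\Sub}{\mathcal S}
\DeclareMathOperator{\Cells}{Cells}
\DeclareMathOperator{\coker}{coker}

\title[Stability and Universality of Presentation Distances]
{A Short Proof of the Stability and Universality of $\ell^p$-Presentation Distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

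\begin{document}

\begin{abstract}
Bjerkevik and Lesnick proved that in one or two parameters, the $p$-presentation
distance on persistence modules is stable under $\ell^p$-perturbations of a cellular
filtration, and that over a prime field it is the largest such distance. We give a
short proof of this theorem, with the same sharp constants. A single lemma of linear
algebra, that two flags have a common basis, replaces the freeness theorem for
kernels, the Gr\"obner bases, the Kan extensions and the Smith normal forms of the
original argument. We also show that for $p<\infty$, no Lipschitz stability bound
holds in three or more parameters.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

Persistent homology turns a filtered space into a diagram of vector spaces, called a
\emph{persistence module}. To use this module as a summary of data, one needs to know
that it changes little when the filtration changes little. The classical results of
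this kind measure change in a supremum norm, and so see only the largest perturbation.
An $\ell^p$-bound also takes account of how many cells have been perturbed.

For one-parameter filtrations, such a bound was proved by Skraba and Turner \cite{ST},
in terms of the $p$-Wasserstein distance $\dW^p$ on barcodes. Bjerkevik and Lesnick
\cite{BL} extended $\dW^p$ to a distance $\dI^p$ on multiparameter modules, the
\emph{$p$-presentation distance}. Their central result says that in one and two
parameters, $\dI^p$ is stable and universal. It is an $\ell^p$-counterpart of Lesnick's
theorem on the interleaving distance $\dI$ \cite{Les}. The presentation distance has
since been used in the stability theory of Hilbert functions and of their
vectorizations \cite{OS,LSCBO}. In this paper, we prove the theorem of Bjerkevik and
Lesnick directly from the definitions.

\subsection{Stability Properties}

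Fix a field $k$ and $p\in[1,\infty]$, and read $1/\infty$ as $0$. Order $\R^n$
coordinatewise. An \emph{$n$-parameter persistence module} is a functor from $\R^n$ to
$k$-vector spaces. All our modules are finitely presented and are considered up to
isomorphism. A \emph{distance} is a pseudometric that may take the value $\infty$. For a
finite set $S$ and $f=(f_1,\dots,f_n)\colon S\to\R^n$, we write $\|f\|_p$ for the
$p$-norm of the list of all $n|S|$ numbers $f_i(s)$.

Let $X$ be a finite CW-complex. A function $f\colon\Cells(X)\to\R^n$ is \emph{monotone}
if $f(\sigma)\le f(\tau)$ for every cell $\sigma$ met by the attaching map of $\tau$.
The cells with $f(\sigma)\le a$ then form a subcomplex $\Sub(f)_a$. Taking cellular
homology with coefficients in $k$ gives persistence modules $H_j\Sub(f)$.

\begin{definition}[Stability Properties \cite{BL}]
A distance $d$ on $n$-parameter modules is
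\begin{itemize}
\item[(i)] \emph{$p$-stable} if $d(H_j\Sub(f),H_j\Sub(g))\le\|f-g\|_p$ for every
$j\ge0$,
\item[(ii)] \emph{$p$-stable across degrees with constant $c$} if
\[\bigl\|\bigl(d(H_j\Sub(f),H_j\Sub(g))\bigr)_{j\ge0}\bigr\|_p\le c\,\|f-g\|_p,\]
\end{itemize}
where in both cases $f,g$ range over all pairs of monotone functions on a finite
CW-complex.
\end{definition}

\subsection{Main Results}

Our main contribution is a new proof of the following theorem. The definition of
$\dI^p$ is recalled in Section~\ref{Sec:Prelim}.

\begin{theorem}[Stability and Universality {\cite[Theorem 1.9]{BL}}]\label{Thm:Main}
Let $n\in\{1,2\}$ and $p\in[1,\infty]$. On $n$-parameter modules, the following hold.
\begin{itemize}
\item[(i)] Over any field, $\dI^p$ is $p$-stable, and it is $p$-stable across degrees
with constant $n^{1/p}$.
\item[(ii)] Over a prime field, every $p$-stable distance is bounded above by $\dI^p$.
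\end{itemize}
\end{theorem}

The whole proof is in Section~\ref{Sec:Main}. It assumes only elementary linear algebra
and the definition of cellular homology.

The two sections after it are supplements, and the proof does not depend on them. In
Section~\ref{Sec:Compare}, we use the same setup to give a brief proof of the other
principal theorem of \cite{BL}. It compares $\dI^p$ with $\dI$, with $\dW^p$, and with
the $\ell^p$-version $\dM^p$ of the matching distance $\dM$.

\begin{theorem}[Comparison of Distances {\cite[Theorem 1.7]{BL}}]\label{Thm:Compare}
For all $n\ge1$ and $p\in[1,\infty]$,
\begin{itemize}
\item[(i)] $\dI^\infty=\dI$,
\item[(ii)] $\dM^\infty=\dM$,
\item[(iii)] $\dM^p\le\dI^p$,
\item[(iv)] $\dI^p=\dW^p=\dM^p$ when $n=1$.
\end{itemize}
\end{theorem}

In Section~\ref{Sec:Tight}, we show that the restrictions on $n$ and $k$ in
Theorem~\ref{Thm:Main} are needed. In particular, for $p<\infty$ we disprove the
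conjecture of \cite[Remark 5.16]{BL} that a Lipschitz bound holds for each fixed
$n\ge3$.

\subsection{Other Approaches}

The difficulty in Theorem~\ref{Thm:Main} lies in part (i). For $n=2$, the only earlier
proof we know is that of \cite[Section 5.1]{BL}. It presents homology using a basis of
the module of cycles, and shows that each coordinate of each cell controls at most one
coordinate of a generator. We keep this plan. To carry it out, \cite{BL} uses
\begin{itemize}
\item the theorem that a map of finitely generated free $\mathbb Z^2$-indexed modules
has free kernel \cite{CSV};
\item the existence of a basis of that kernel which is a Gr\"obner basis, obtained from
an algorithm of Lesnick and Wright \cite{LW} and applied once for each coordinate;
\item left Kan extensions along grid functions, to move these two results to $\R^2$ and
to transport bases from one filtration to another;
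\item for $n=1$, either the Skraba--Turner theorem or a graded Smith normal form of the
whole chain complex \cite{ZC}.
\end{itemize}
We need none of these. Instead, we choose one basis of the ordinary, ungraded cycle
space of $X$. It serves both coordinates at once, and it serves all filtrations that
order the cells in a given way.

The existence of such a basis (Lemma~\ref{Lem:Basis}) is a form of the classical fact
behind the Bruhat decomposition, that any two flags have a common adapted basis; see
\cite{Mag} for background. Our contribution is the observation that this fact does all
the algebraic work in Theorem~\ref{Thm:Main}\,(i).

The other ingredients are also known, and we prove them in full. The interpolation in
Lemma~\ref{Lem:Segment} goes back to Cohen-Steiner, Edelsbrunner and Morozov \cite{CEM},
and is used in both \cite{ST} and \cite{BL}. The underlying decomposition of the space
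of filtrations by orderings of the cells is studied in \cite{HTT}. For $n=1$, we use the
familiar distinction between positive and negative cells \cite{ELZ}. The proof of
Theorem~\ref{Thm:Main}\,(ii) was already short, and we follow \cite[Section 5.3]{BL},
which builds on \cite{Les}. Our proof of Theorem~\ref{Thm:Compare} condenses known
arguments: the presentation in (i) is from \cite[Section 4]{Les}, and (iii) and (iv)
follow the strategy of \cite{BL,ST}.

\section{Preliminaries}\label{Sec:Prelim}

\subsection{Presentations}

For a finite set $S$, let $k^S$ be the vector space with basis $S$. Angle brackets
denote linear span.

Let $T\colon k^C\to k^R$ be a matrix, with finite sets $R$ of rows and $C$ of columns. A
\emph{labeling} of $T$ is a function $L\colon R\sqcup C\to\R^n$ such that
$L(r)\le L(c)$ whenever $T_{rc}\ne0$. The pair $(T,L)$ \emph{presents} the module
$\coker(T,L)$ given by
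\begin{equation}\label{Eq:Coker}
\coker(T,L)_a=\frac{\langle r\in R\mid L(r)\le a\rangle}
{\langle Tc\mid c\in C,\ L(c)\le a\rangle},
\end{equation}
whose internal maps are induced by the identity of $k^R$. Thus rows are generators and
columns are relations. The finitely presented modules are those of this form.

\subsection{The Presentation Distance}

\begin{definition}[Presentation Distance \cite{BL}]
Let $\dhat^p(M,N)$ be the infimum of $\|L-L'\|_p$ over all presentations $(T,L)$ of $M$
and $(T,L')$ of $N$ that share a matrix $T$. Set
\[\dI^p(M,N)=\inf\ \sum_{i=1}^l\dhat^p(N_{i-1},N_i),\]
the infimum being over all finite sequences of modules $M=N_0,\dots,N_l=N$.
\end{definition}

Since sequences can be reversed and concatenated, $\dI^p$ is a distance. It is the
largest distance $d$ such that
\begin{equation}\label{Eq:Relabel}
d\bigl(\coker(T,L),\coker(T,L')\bigr)\le\|L-L'\|_p\quad\text{for all }T,L,L'.
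\end{equation}
Indeed, \eqref{Eq:Relabel} says that $d\le\dhat^p$. This holds for $d=\dI^p$, and it
implies $d\le\dI^p$ by the triangle inequality along a sequence.

\section{Stability and Universality of the Presentation Distance}\label{Sec:Main}

In outline, we first reduce Theorem~\ref{Thm:Main}\,(i) to functions that order the
cells in the same way. We then present the homology of all such functions by the same
matrices, with labels copied coordinate by coordinate from the function. It remains to
count how often each coordinate is copied.

\subsection{Orders and Pivots}

Let $\prec_1,\dots,\prec_n$ be total orders on a finite set $S$. We say that they
\emph{sort} $f\colon S\to\R^n$ if $s\prec_i s'$ implies $f_i(s)\le f_i(s')$, for each
$i$. The \emph{$i$th pivot} $\pi_i(v)$ of a non-zero $v\in k^S$ is the $\prec_i$-last
element of its support. For sorted $f$, put
\begin{equation}\label{Eq:Grade}
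f(v)=\bigl(f_1(\pi_1(v)),\dots,f_n(\pi_n(v))\bigr).
\end{equation}
Then $v\in\langle s\mid f(s)\le a\rangle$ if and only if $f(v)\le a$.

\begin{lemma}[A Basis for Two Orders]\label{Lem:Basis}
Given $n\le2$ total orders on $S$, every subspace $V\subset k^S$ has a basis $B$ on which
each $\pi_i$ is injective. For every sorted $f$ and every $a\in\R^n$, this basis
satisfies
\begin{equation}\label{Eq:Span}
V\cap\langle s\in S\mid f(s)\le a\rangle=\langle b\in B\mid f(b)\le a\rangle.
\end{equation}
\end{lemma}

\begin{proof}
If $n=1$, use the same order twice. Choose a basis $B$ of $V$ that minimizes
\[\sum_{b\in B}\bigl(\text{position of $\pi_1(b)$ in $\prec_1$}
\ +\ \text{position of $\pi_2(b)$ in $\prec_2$}\bigr).\]
Suppose that $\pi_1(b)=\pi_1(b')$ for distinct $b,b'\in B$, named so that
$\pi_2(b')\preceq_2\pi_2(b)$. Subtract from $b$ the multiple of $b'$ that cancels the
common pivot. We still have a basis, $\pi_1(b)$ has decreased, and $\pi_2(b)$ has not
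increased. This contradicts minimality. So $\pi_1$ is injective on $B$, and by symmetry
so is $\pi_2$.

Now expand a non-zero $v\in V$ in the basis $B$. The $i$th pivots of the terms are
distinct, so the last of them does not cancel. Hence every $b$ that occurs has
$\pi_i(b)\preceq_i\pi_i(v)$ for each $i$, and so $f(b)\le f(v)$. This gives the
inclusion $\subset$ in \eqref{Eq:Span}, and the other inclusion is immediate.
\end{proof}

\begin{example}
As in \cite[Example 5.2]{BL}, join two vertices by edges $e_1,e_2,e_3$ with values
$(1,4)$, $(x,y)$, $(4,1)$, where $1\le x,y\le4$. These values are sorted by
$e_1\prec_1e_2\prec_1e_3$ and the reverse order. For the cycle space we may take
$B=\{e_1-e_2,\,e_2-e_3\}$, and \eqref{Eq:Grade} assigns these cycles the values $(x,4)$
and $(4,y)$. Each of $x$ and $y$ is copied once.
\end{example}

\begin{lemma}[Interpolation]\label{Lem:Segment}
Let $\rho$ be a distance on a convex set of functions $S\to\R^n$. If
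$\rho(f,g)\le c\|f-g\|_p$ whenever some tuple of orders sorts both $f$ and $g$, then
this inequality holds for all $f$ and $g$.
\end{lemma}

\begin{proof}
Let $h^t=(1-t)f+tg$. There are finitely many functions $t\mapsto h^t_i(s)-h^t_i(s')$,
and they are affine. So we can choose $0=t_0<\dots<t_l=1$ such that on each interval
$(t_{m-1},t_m)$, each of them is positive, negative, or identically zero. Orders that
sort $h^t$ at one point of this interval then sort it on the whole closed interval.
Therefore
\[\rho(f,g)\le\sum_m\rho(h^{t_{m-1}},h^{t_m})
\le\sum_m c\,(t_m-t_{m-1})\|f-g\|_p=c\|f-g\|_p.\qedhere\]
\end{proof}

\subsection{Proof of Stability}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}\,(i)]
The monotone functions on a finite CW-complex $X$ form a convex set. Each
$\dI^p(H_j\Sub(f),H_j\Sub(g))$ is a distance on this set, and by Minkowski's inequality
so is the $p$-norm of these numbers over all $j$. By Lemma~\ref{Lem:Segment}, we may
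therefore fix $n$ orders on $\Cells(X)$ and assume that they sort both $f$ and $g$.

Let $X^j$ be the set of $j$-cells and $Z_j\subset k^{X^j}$ the space of $j$-cycles of
$X$. Take a basis $B_j$ of $Z_j$ from Lemma~\ref{Lem:Basis}, and let $T_j$ be the matrix
of
\[\partial\colon k^{X^{j+1}}\to Z_j\]
in the bases $X^{j+1}$ and $B_j$. This matrix does not depend on $f$ or $g$. Let $L_j^f$
assign $f(\tau)$ to the column $\tau$, and the value $f(b)$ of \eqref{Eq:Grade} to the
row $b$.

By \eqref{Eq:Span}, the rows with label at most $a$ span the $j$-cycles of $\Sub(f)_a$.
Applied to the cycle $\partial\tau$ with $a=f(\tau)$, this shows that $L_j^f$ is a
labeling of $T_j$. The columns with label at most $a$ span the $j$-boundaries of
$\Sub(f)_a$. So $(T_j,L_j^f)$ presents $H_j\Sub(f)$, by \eqref{Eq:Coker}. The same holds
for $g$, whence
\begin{equation}\label{Eq:Bound}
\dI^p(H_j\Sub(f),H_j\Sub(g))\le\|L_j^f-L_j^g\|_p.
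\end{equation}

Every coordinate of $L_j^f-L_j^g$ is a copy of some $f_i(\sigma)-g_i(\sigma)$. For a
$j$-cell $\sigma$, the pair $(i,\sigma)$ is used in at most two places:
\begin{itemize}
\item[(a)] in the column $\sigma$ of $T_{j-1}$, if $j\ge1$;
\item[(b)] in the row $b$ of $T_j$ with $\pi_i(b)=\sigma$, if there is one. It is
unique because $\pi_i$ is injective on $B_j$.
\end{itemize}
Each pair is thus used at most once in any one degree, and at most twice in total. By
\eqref{Eq:Bound}, $\dI^p$ is $p$-stable, and is $p$-stable across degrees with constant
$2^{1/p}$.

If $n=1$, delete the column in (a) whenever the row in (b) exists. In that case $\sigma$
is the last cell of the cycle $b$, so $\partial\sigma$ is a linear combination of
earlier columns, and by induction of earlier columns that are not deleted. For both $f$
and $g$, these have labels no larger than that of $\sigma$. So the deletions do not
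change the modules presented, and \eqref{Eq:Bound} still holds. Each cell is now used
only once, which gives the constant $1$.
\end{proof}

\subsection{Proof of Universality}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}\,(ii)]
It suffices to check \eqref{Eq:Relabel} for a $p$-stable distance $d$. Let $L,L'$ be
labelings of $T$. If $k=\mathbb Q$, scale $T$ to clear denominators, which changes
neither module. As $k$ is prime, $T$ now lifts to an integer matrix $\tilde T$ with the
same zero entries.

Form $X$ from a wedge of circles, one for each row $r$, by attaching a $2$-cell for each
column $c$ along the loop $\prod_r r^{\tilde T_{rc}}$. Its cellular boundary maps over
$k$ are $\partial_1=0$ and $\partial_2=T$. Extend $L$ and $L'$ to functions $f$ and $g$
on $\Cells(X)$ by sending the vertex to one common lower bound of all the labels. Then
$f$ and $g$ are monotone, and $\|f-g\|_p=\|L-L'\|_p$. By \eqref{Eq:Coker}, we have
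$H_1\Sub(f)=\coker(T,L)$ and $H_1\Sub(g)=\coker(T,L')$. So \eqref{Eq:Relabel} is an
instance of $p$-stability.
\end{proof}

This completes the proof of Theorem~\ref{Thm:Main}.

\section{Comparison with Other Distances}\label{Sec:Compare}

We now prove Theorem~\ref{Thm:Compare}, recalling each distance as it is needed.

\subsection{The Interleaving Distance}

Write $\vec\delta=(\delta,\dots,\delta)$. A \emph{$\delta$-interleaving} of $M$ and $N$
consists of natural maps $\varphi\colon M_a\to N_{a+\vec\delta}$ and
$\psi\colon N_a\to M_{a+\vec\delta}$ whose two composites are internal maps of $M$ and
$N$. The distance $\dI(M,N)$ is the infimum of the $\delta\ge0$ for which one exists.

\begin{proof}[Proof of Theorem~\ref{Thm:Compare}\,(i)]
If $\|L-L'\|_\infty\le\delta$, then by \eqref{Eq:Coker} the identity of $k^R$ induces a
$\delta$-interleaving of $\coker(T,L)$ and $\coker(T,L')$. So $\dI$ satisfies
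\eqref{Eq:Relabel} with $p=\infty$, and $\dI\le\dI^\infty$.

Conversely, let $(\varphi,\psi)$ be a $\delta$-interleaving, and fix presentations of
$M$ and $N$. For a generator $x$ of $M$ with label $a$, represent $\varphi(x)$ by a
combination $\Phi x$ of generators of $N$ with labels at most $a+\vec\delta$. Define
$\Psi y$ in the same way for each generator $y$ of $N$. Let $T$ consist of the
generators and relations of both presentations, together with new relations $x-\Phi x$
and $y-\Psi y$, which start with the labels of $x$ and $y$. We get two labelings of $T$
by adding the following multiples of $\vec\delta$:
\[
\begin{array}{c|cc|cccc}
 & x & y & \text{relations of }M & \text{relations of }N & x-\Phi x & y-\Psi y\\ \hline
L  & 0&1&0&1&2&1\\
L' & 1&0&1&0&1&2
\end{array}
\]
Under $L$, the relation $y-\Psi y$ has the same label as $y$, so we may use it to
eliminate $y$. This leaves the presentation of $M$, with the extra relations
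$x-\Psi\Phi x$, and $\Psi w$ for each relation $w$ of $N$. At their labels these already
vanish in $M$, because $\psi\varphi$ is an internal map and $\psi(0)=0$. So $(T,L)$
presents $M$. By symmetry $(T,L')$ presents $N$, and thus $\dI^\infty(M,N)\le\delta$.
\end{proof}

\subsection{The Wasserstein and Matching Distances}

For $1$-parameter modules, consider all decompositions into interval modules
\[M\cong\bigoplus_{i\in I}k^{[b_i,d_i)},\qquad N\cong\bigoplus_{i\in I}k^{[b'_i,d'_i)}\]
over a common finite index set, where empty intervals $[b,b)$ with $b\in\R$ are allowed.
The distance $\dW^p(M,N)$ is the least possible value of
$\|(b_i-b'_i,d_i-d'_i)_{i\in I}\|_p$, with $\infty-\infty=0$. This is the usual
definition by matchings, an unmatched bar being paired with the empty interval at its
midpoint.

For $n$-parameter modules, $\dM^p(M,N)$ is the supremum of $\dW^p(M\circ l,N\circ l)$
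over the lines $l(t)=tv+w$ with $\min_iv_i=1$. The matching distance $\dM$ is the case
$p=\infty$, so Theorem~\ref{Thm:Compare}\,(ii) holds by definition.

\begin{proof}[Proof of Theorem~\ref{Thm:Compare}\,(iv)]
For $n=1$ the maps $l$ are translations, so $\dM^p=\dW^p$. A pair of decompositions of
finite cost gives two labelings of one matrix, which has a generator for each $i$ and a
relation killing it when $d_i<\infty$. Hence $\dI^p\le\dW^p$.

For the converse, we check \eqref{Eq:Relabel} for $\dW^p$. The labelings of $T$ form a
convex set, so by Lemma~\ref{Lem:Segment} we may assume that one order sorts both $L$
and $L'$. As long as two non-zero columns share a pivot, cancel it in the later column
using the earlier one. This terminates, since pivots decrease. Next, in the basis $R$ of
$k^R$, replace the pivot $r_c$ of each non-zero column $c$ by that column. Both steps
are triangular changes of basis, so they preserve the span of every initial segment of
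columns or of rows. By \eqref{Eq:Coker},
\[\coker(T,L)\cong\bigoplus_{c\text{ non-zero}}k^{[L(r_c),L(c))}\ \oplus
\bigoplus_{r\text{ not a pivot}}k^{[L(r),\infty)},\]
and the same formula holds for $L'$. No row or column appears twice, so this pair of
decompositions costs at most $\|L-L'\|_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Compare}\,(iii)]
Given $l$, let $u(a)=\max_i(a_i-w_i)/v_i$. Then $a\le l(t)$ if and only if $u(a)\le t$,
so $\coker(T,L)\circ l=\coker(T,u\circ L)$. Since every $v_i\ge1$, we have
$|u(a)-u(a')|\le\|a-a'\|_p$, and so $\|u\circ L-u\circ L'\|_p\le\|L-L'\|_p$. By (iv),
the distance $\dM^p$ satisfies \eqref{Eq:Relabel}.
\end{proof}

\section{Tightness of the Hypotheses}\label{Sec:Tight}

The constant $n^{1/p}$ in Theorem~\ref{Thm:Main} is optimal, by
\cite[Proposition 5.13]{BL}. Here we consider the two hypotheses of the theorem.

\subsection{Three or More Parameters}

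Three flags need not have a common basis, and in three parameters a single coordinate of
a cell can control arbitrarily many generators. For $p<\infty$, this rules out any
stability constant that depends only on $n$ and $p$.

\begin{proposition}\label{Prop:Three}
For all $n\ge3$ and $m\ge1$, there are monotone $\R^n$-valued functions $f\ne g$ on a
finite CW-complex with
\[\dI^p(H_1\Sub(f),H_1\Sub(g))\ge m^{1/p}\|f-g\|_p.\]
\end{proposition}

\begin{proof}
We take $n=3$; for larger $n$, append zeros to the points of $\R^3$ specified below.
Let $X$ have two vertices, edges $e_0,\dots,e_m$ joining them, and a disk bounded by
$e_i$ and $e_{i+1}$ for $1\le i<m$. For $s\in[0,1]$, define a monotone function $f^s$
with value $(0,0,-m)$ on the vertices, $(s,0,-m)$ on $e_0$, $(0,i,-i)$ on $e_i$ for
$i\ge1$, and $(0,i+1,-i)$ on the $i$th disk. Write $M^s=H_1\Sub(f^s)$.

For $1\le i\le j\le m$, let $q_{ij}=(0,i,-j)$. Let $t_{ij}(N)$ be the infimum of the $t$
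for which $N_{q_{ij}+\vec t}$ has an element that no internal map kills. If $(T,L)$
presents $N$, and $E$ is the set of $r\in R$ outside the image of $T$, then
\eqref{Eq:Coker} gives
\begin{equation}\label{Eq:Entry}
t_{ij}(N)=\min_{r\in E}\ \max\,(L(r)-q_{ij}),
\end{equation}
where $\max$ takes the largest coordinate. In particular, replacing $L$ by $L'$ changes
$t_{ij}$ by at most $\|L-L'\|_p$.

The coefficient of $e_0$ identifies $H_1(X)$ with $k$. So $M^s_a$ has an element that is
never killed exactly when $\Sub(f^s)_a$ contains $e_0$ and another edge, that is, when
$a\ge(s,h,-h)$ for some $h\in\{1,\dots,m\}$. Thus
$t_{ij}(M^s)=\min_h\max(s,h-i,j-h)$. This equals $s$ if $i=j$, and is at least $1$ if
$i<j$.

Let $s=\frac12m^{-1/p}$. As $\|f^0-f^s\|_p=s$, it suffices to show that
$\dI^p(M^0,M^s)\ge\frac12$. Suppose instead that a sequence of relabelings of total cost
less than $\frac12$ leads from $M^0$ to $M^s$. Consider one step, from $N=\coker(T,L)$
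to $N'=\coker(T,L')$. Let $\beta=\|L-L'\|_p$ be its cost and $\alpha$ the total cost of
the earlier steps. Then $t_{ii}(N)\le\alpha$, and $t_{ij}(N)\ge1-\alpha>\frac12$ for
$i<j$.

For each $i$, choose $r_i\in E$ attaining the minimum in \eqref{Eq:Entry} for the
smaller of $t_{ii}(N)$ and $t_{ii}(N')$. Then
\[|t_{ii}(N)-t_{ii}(N')|\le\|L(r_i)-L'(r_i)\|_p,\qquad
\max\,(L(r_i)-q_{ii})\le\alpha+\beta<\tfrac12.\]
The point $q_{ij}$ is the coordinatewise minimum of $q_{ii}$ and $q_{jj}$. So $r_i=r_j$
with $i<j$ would give $t_{ij}(N)<\frac12$, which is false. The $r_i$ are therefore
distinct, and the step moves the vector $(t_{11},\dots,t_{mm})$ by at most $\beta$ in
the $p$-norm. But over the whole sequence this vector moves by $m^{1/p}s=\frac12$, a
contradiction.
\end{proof}

\subsection{Non-Prime Fields}

\begin{proposition}\label{Prop:Field}
For $n=2$, the conclusion of Theorem~\ref{Thm:Main}\,(ii) fails over every field $k$
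that is not prime.
\end{proposition}

\begin{proof}
Let $k_0$ be the prime subfield. Let $\mathcal D$ be the class of modules obtained from
a module over $k_0$ by extension of scalars. It contains every $H_j\Sub(f)$. So we get a
$p$-stable distance by setting $d(M,N)=\infty$ if exactly one of $M,N$ lies in
$\mathcal D$, and $d(M,N)=0$ otherwise.

Choose $\lambda\in k\setminus k_0$. Let $M$ have generators $x,y$ at the origin, and
relations $x$, $y$, $x+y$, $x+\lambda y$ at $(1,4)$, $(2,3)$, $(3,2)$, $(4,1)$. The
kernels of the internal maps from the origin to these four points are lines whose
cross-ratio is not in $k_0$. Hence $M\notin\mathcal D$ and $d(M,0)=\infty$. Moving all
labels to the origin shows that $\dI^p(M,0)<\infty$.
\end{proof}

\begin{remark}
For $n=1$, universality holds over every field, as noted in \cite{BL}. Indeed, by the
proof of Theorem~\ref{Thm:Compare}\,(iv), each finite value of $\dI^p$ is attained by a
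matrix of zeros and ones, and such a matrix lifts to the integers.
\end{remark}

\section{Conclusion}

We have derived the stability of the presentation distance from a basis of cycles whose
pivots are distinct in each of two orders. The constant $n^{1/p}$ records that a
coordinate of a cell is needed at most $n$ times as a label. For three orders such a
basis need not exist, and for $p<\infty$ the theorem fails with it.

We have left two questions untouched. First, for $n\ge3$ and $p<\infty$, is there an
algebraic description of the largest $p$-stable distance? By
Proposition~\ref{Prop:Three}, it is not $\dI^p$. Second, Proposition~\ref{Prop:Field}
uses a module that is not the homology of any filtration. Does two-parameter
universality hold over all fields if one compares only modules that do arise as
homology?

\begin{thebibliography}{99}

\bibitem{BL} H.~B. Bjerkevik and M.~Lesnick.
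$\ell^p$-distances on multiparameter persistence modules.
arXiv:2106.13589, 2021.

\bibitem{CSV} W.~Chach\'olski, M.~Scolamiero, and F.~Vaccarino.
Combinatorial presentation of multidimensional persistent homology.
\emph{J. Pure Appl. Algebra}, 221:1055--1075, 2017.

\bibitem{CEM} D.~Cohen-Steiner, H.~Edelsbrunner, and D.~Morozov.
Vines and vineyards by updating persistence in linear time.
In \emph{Proc. 22nd Symposium on Computational Geometry}, pages 119--126, 2006.

\bibitem{ELZ} H.~Edelsbrunner, D.~Letscher, and A.~Zomorodian.
Topological persistence and simplification.
\emph{Discrete Comput. Geom.}, 28:511--533, 2002.

\bibitem{HTT} H.~A. Harrington, U.~Tillmann, and M.~Torras-P\'erez.
The fiber of multiparameter persistent homology for simplicial complexes.
arXiv:2608.04640, 2026.

\bibitem{Les} M.~Lesnick.
The theory of the interleaving distance on multidimensional persistence modules.
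\emph{Found. Comput. Math.}, 15:613--650, 2015.

\bibitem{LW} M.~Lesnick and M.~Wright.
Computing minimal presentations and bigraded Betti numbers of 2-parameter persistent
homology. \emph{SIAM J. Appl. Algebra Geom.}, 6:267--298, 2022.

\bibitem{LSCBO} D.~Loiseaux, L.~Scoccola, M.~Carri\`ere, M.~B. Botnan, and S.~Oudot.
Stable vectorization of multiparameter persistent homology using signed barcodes as
measures. arXiv:2306.03801, 2023.

\bibitem{Mag} P.~Magyar.
Bruhat order for two flags and a line.
\emph{J. Algebraic Combin.}, 21:71--101, 2005.

\bibitem{OS} S.~Oudot and L.~Scoccola.
On the stability of multigraded Betti numbers and Hilbert functions.
arXiv:2112.11901, 2021.

\bibitem{ST} P.~Skraba and K.~Turner.
Wasserstein stability for persistence diagrams.
arXiv:2006.16824, 2020.

\bibitem{ZC} A.~Zomorodian and G.~Carlsson.
Computing persistent homology.
\emph{Discrete Comput. Geom.}, 33:249--274, 2005.

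\end{thebibliography}
\end{document}
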